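\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\K}{\mathscr{K}}
\newcommand{\MS}{\mathrm{MSO}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\term}[1]{\textbf{#1}}

\title{Modal finite satisfiability and unbounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seese showed that finite satisfiability of monadic second order logic is undecidable on every class of graphs of unbounded tree-width. We show that on proper minor-closed classes the same boundary already governs basic modal logic. Let $\K$ be a minor-closed class of unbounded tree-width other than the class of all graphs, for instance the planar graphs. Then this problem is undecidable:
\begin{quote}
\textbf{Input:} A modal formula $\varphi$ of modal depth one.

\textbf{Output:} Does $\varphi$ hold at every point of some finite Kripke structure whose Gaifman graph is in $\K$?
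\end{quote}
Hence, on a proper minor-closed class, every logic between global modal logic and monadic second order logic is decidable exactly when the tree-width is bounded. This covers $\mathcal{ALC}$, the guarded fragment, and two-variable logic with or without counting. For CTL and PDL we obtain undecidability on every class that excludes a minor and has unbounded tree-width, with no closure assumption.
\end{abstract}

\maketitle

\section{Introduction}

Finite satisfiability of first order logic is undecidable by Trakhtenbrot's theorem, and there are two classical remedies. One restricts the structures. Monadic second order logic ($\MS$) is decidable on structures of bounded tree-width~\cite{Courcelle}, and Seese~\cite{Seese} proved that it is undecidable on every class of graphs of unbounded tree-width. The other restricts the logic. Modal logic~\cite{Vardi}, many description logics, the guarded fragment~\cite{Graedel} and the two-variable fragment with counting $C^2$~\cite{PH} are decidable on the class of all finite structures.

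Kotek, Veith and Zuleger~\cite{KVZ} combined the two remedies. Building on~\cite{CW}, they decide whether $\alpha\land\beta$, with $\alpha\in\MS$ and $\beta\in C^2$, has a finite model whose reduct to the vocabulary of $\alpha$ has tree-width at most $k$. Later combination results such as~\cite{HPR,JMW} also keep each constrained reduct tree-like. A basic question remains: can a weaker logic pay for a larger class of structures, such as the planar ones? Seese's argument does not answer it, because it uses set quantifiers to single out a grid minor. A modal formula cannot say that a cycle exists, that two successors are equal, or that an element is unique. It has no evident way to describe a grid.

We prove that the answer is negative on every proper minor-closed class. For each $t$ we translate Turing machines into modal formulas. If the machine halts, the formula holds globally in a finite planar structure. Otherwise every finite structure in which it holds globally has $K_t$ as a minor (Theorem~\ref{th:main} in Section~\ref{se:overview}).

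This has the following meaning for the results above.
\begin{itemize}
\item On proper minor-closed classes, Seese's boundary does not depend on the logic, from global modal logic up to $\MS$ (Theorem~\ref{th:class}). To our knowledge this is new even for $C^2$ on planar graphs. For full first order logic on planar graphs see~\cite{GS}.
\item The tree-width bound of~\cite{KVZ} cannot be relaxed to membership in any proper minor-closed class of unbounded tree-width, even if $\alpha$ is a tautology and $\beta$ is modal.
\item Some assumption on the class is needed. The graphs of degree at most four have unbounded tree-width, but they are definable in $C^2$, so $C^2$ is decidable on them.
\end{itemize}

\subsection*{Proof Technique.}
On a surface, Euler's formula forces a bipartite graph of minimum degree four to be a grid with few defects. Three obstacles separate this observation from the theorem.

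First, a graph without a $K_t$ minor need not lie on a surface. Our Surface Theorem uses the structure theorem of Robertson and Seymour to extract a model of bounded genus from any such model. Second, a planar model needs points of positive curvature. Each of them pays for some defects, and a modal formula cannot limit their number. We let each such point start many disjoint computations, more than its defects can spoil. Third, a model might have no such points, as a flat torus does. We exclude this with a variant of Robinson's tiles~\cite{Robinson} that survives any fixed number of defects.

\subsection*{Arbitrary Classes with an Excluded Minor.}
Seese's theorem does not assume that the class is closed under minors. We can drop this assumption too if the logic expresses reachability. Finite satisfiability of CTL and of PDL is undecidable on every class that excludes a minor and has unbounded tree-width (Theorem~\ref{th:ctl}).

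\subsection*{Frames, Tilings and Emulators.}
Frame classes with an undecidable modal logic are known~\cite{HS,Michaliszyn}. Those classes are defined by first order conditions chosen for the purpose. Esperet, Giocanti and Legrand-Duchesne~\cite{EGL} proved that the domino problem is undecidable on groups that have a minor-excluded Cayley graph and are not virtually free. There the graph is given in advance. Tile sets that withstand errors in the plane were constructed in~\cite{DRS}.

Our local systems generalize Fellows' graph emulators, and our use of Euler's formula follows the literature on planar covers~\cite{Hlineny} and on the genus of automata~\cite{BC,BD}. Having a planar emulator is a minor-closed property, and is therefore decidable. Local systems add a choice among several types of the same color. We do not settle the related question whether one can decide if a regular language has a planar deterministic automaton.

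\section{Background}\label{se:background}

Graphs are finite and simple. For a set $A$ of vertices, $\partial A$ is the set of vertices outside $A$ with a neighbor in $A$. The \term{Gaifman graph} of a structure joins distinct elements that occur in a common tuple. \term{Finite satisfiability on a class $\K$} asks for a finite model whose Gaifman graph is in $\K$. As in~\cite{KVZ}, $\MS$ quantifies over sets of elements and over subsets of relations.

Modal formulas are built from letters, Boolean connectives and $\Diamond$, and are interpreted in structures with one binary relation. A formula holds \term{globally} if it holds at every point. The sentences of \term{global modal logic} are the assertions that a formula holds globally.

A \term{local system} $\sigma$ consists of a finite set of \term{types} and a symmetric \term{compatibility} relation on them. Each type has a \term{color} and \term{demands} a set of other colors. Compatible types must demand each other's colors. A \term{realization} of $\sigma$ is a nonempty graph with a type at each vertex, such that adjacent types are compatible and each vertex has a neighbor of every color it demands. The \term{excess} of a vertex is its degree minus its number of demands. A realization is \term{exact} if no vertex has positive excess.

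Use the types as letters, and let $\chi_{a,c}$ be the disjunction of the types of color $c$ that are compatible with $a$. Let $\varphi_\sigma$ say that exactly one letter holds, and that $a\to\Diamond\chi_{a,c}$ whenever $a$ demands $c$.

\begin{lem}\label{lem:modal}
Every realization of $\sigma$ is the Gaifman graph of a structure in which $\varphi_\sigma$ holds globally. Conversely, the Gaifman graph of every such finite structure has a subgraph that is a realization of $\sigma$.
\end{lem}
\begin{proof}
For the first claim, use each edge in both directions. For the second, keep the edges whose ends have compatible types.
\end{proof}

A graph is \term{$h$-nearly embedded} if deleting at most $h$ vertices, the \term{apices}, leaves the union of a graph $G_0$ and at most $h$ disjoint \term{vortices} as follows. The graph $G_0$ is embedded in a surface of Euler genus at most $h$, outside a family of disjoint open discs, one for each vortex. The boundary of a disc, its \term{cuff}, meets $G_0$ only in vertices, and these are exactly the vertices that the vortex shares with $G_0$. The vortex has a path-decomposition $(V_z)$, indexed by these vertices in their order along the cuff, with $z\in V_z$ and $|V_z|\le h$. We always add to $G_0$ the edges between consecutive vertices of a cuff. The \term{torso} of a bag in a tree-decomposition is the graph it induces, with its intersection with each adjacent bag made into a clique.

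\begin{theorem}[Robertson and Seymour~\cite{RS16}, see also {\cite[Chapter 12]{Diestel}}]\label{th:rs}
For every $t$ there is $h\ge1$ such that every graph without a $K_t$ minor has a tree-decomposition in which adjacent bags share at most $h$ vertices and every torso is $h$-nearly embedded.
\end{theorem}

\begin{theorem}[Eppstein~\cite{Eppstein}]\label{th:eppstein}
The tree-width of a connected graph is bounded by a function of its Euler genus and its diameter.
\end{theorem}

\section{Overview of the Main Theorem and its Proof}\label{se:overview}

Throughout, a machine \emph{halts} if it halts on the empty tape.

\begin{theorem}[Main Theorem]\label{th:main}
Fix $t\in\mathbb N$. From a Turing machine $\TM$ one can compute a modal formula $\varphi$ of modal depth one with the following properties.
\begin{enumerate}[(i)]
\item If $\TM$ halts, then $\varphi$ holds globally in a finite structure whose Gaifman graph is planar.
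\item If $\TM$ does not halt, then the Gaifman graph of every finite structure in which $\varphi$ holds globally has a $K_t$ minor.
\end{enumerate}
\end{theorem}

The proof has two independent parts. The first, in Section~\ref{se:surface}, replaces an excluded minor by a bound on the genus.

\begin{theorem}[Surface Theorem]\label{th:surface}
For every $t$ there is $g\ge1$ for which the following holds. From a local system $\sigma$ whose types have between one and four demands, one can compute a local system $\sigma'$ such that:
\begin{enumerate}[(i)]
\item If $\sigma$ has an exact planar realization, then $\sigma'$ has a planar realization.
\item If $\sigma'$ has a realization without a $K_t$ minor, then $\sigma$ has a realization of Euler genus at most $g$.
\end{enumerate}
\end{theorem}

The second part, in Sections~\ref{se:system} and~\ref{se:euler}, handles bounded genus.

\begin{theorem}[Simulation Theorem]\label{th:simulation}
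Fix $g\ge1$. From a Turing machine $\TM$ one can compute a local system $\sigma$ whose types have three or four demands, such that:
\begin{enumerate}[(i)]
\item If $\TM$ halts, then $\sigma$ has an exact planar realization.
\item If $\TM$ does not halt, then $\sigma$ has no realization of Euler genus at most $g$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{th:main}, take $g$ from Theorem~\ref{th:surface} and $\sigma$ from Theorem~\ref{th:simulation}. By Lemma~\ref{lem:modal}, the formula $\varphi=\varphi_{\sigma'}$ has both properties.

\section{Surface Theorem}\label{se:surface}

Let $h$ be given by Theorem~\ref{th:rs}. We prove the Surface Theorem with $g=h$. Put
\[
f=4h^2(h+1),\qquad n=2(2h+f)^2+f^2(f+1)^2+1 .
\]
Choose $w$ large in terms of $h$ and $n$, and then $N$ large in terms of $w$. All these numbers depend only on $t$.

\subsection{The system $\sigma'$}

We replace each vertex by a large grid and each edge by a bundle of edges. Let $\boxplus$ be the $N\times N$ grid, and call its vertices \term{positions}.

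A \term{gluing} consists of two compatible types, a side of $\boxplus$ for each, and one of the two monotone bijections between these sides. Its \term{domino} is the $N\times2N$ grid formed by one copy of $\boxplus$ for each of the two types, with corresponding positions of the two sides joined. A \term{plan} consists of a type $a$, its \term{owner}, and, for each color $c$ demanded by $a$, a gluing of $a$ with a type of color $c$. These gluings must use different sides of the copy for $a$.

A type of $\sigma'$ is a plan together with a position $p$. Its color is the pair of the owner's color and $p$. It demands the colors of the neighbors of $p$ in $\boxplus$ and in the dominoes of its plan. Two types are compatible if they have the same plan and adjacent positions. They are also compatible if their plans share a gluing, their owners are its two types, and it joins their positions.

Given an exact planar realization of $\sigma$, replace each vertex by $\boxplus$, assign its edges to sides in cyclic order, and replace each edge by $N$ parallel edges. This proves part (i).

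From now on $G$ is a realization of $\sigma'$ without a $K_t$ minor. A \term{track} is a path with constant plan whose positions run through a whole row or column of $\boxplus$. Every vertex lies on a track along its row and on a track along its column. Thus:
\begin{enumerate}
\item[(T)] If no vertex of a set $S$ has the same row number as $v$, or none has the same column number, then some track through $v$ avoids $S$. In particular, a set $D$ that contains no track occupies at most $|\partial D|^2$ positions.
\end{enumerate}

The vertices whose plan contains a given gluing induce a graph that maps to its domino. This map lifts paths: if $v$ lies over $p$, then $v$ has a neighbor over every neighbor of $p$. A \term{window} is a component of the part of this graph that lies over a $w\times w$ square of the domino. The points of the square are the \term{places} of the window. If the square lies in one copy of $\boxplus$, then the window has a constant plan, and it is a window for every gluing of that plan.

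\subsection{Passing to one torso}

Root the tree-decomposition of Theorem~\ref{th:rs}. For a node $x$, let $U_x$ be the set of vertices that occur only in bags at or below $x$. Choose $x$ such that $U_x$ contains a track, but $U_y$ contains none for any child $y$ of $x$. Let $B$ be the bag of $x$, let $T$ be its torso, and let $G_0$ be the embedded part of $T$. Let $Z$ consist of the apices of $T$ and the vertices shared with the parent bag, and put $U=U_x\setminus Z$. Then $|Z|\le2h$ and $\partial U\subseteq Z$.

The track in $U_x$ is crossed by a track that avoids $Z$, so $U$ contains a track. Each component of $G[U]-B$ lies in some $U_y$. It therefore occupies at most $h^2$ positions, and its at most $h$ neighbors form a clique of $T$.

The \term{trace} $\overline W$ of a subgraph $W$ of $G[U]$ has the vertex set $V(W)\cap B$. Two vertices are adjacent in it if they are joined by a path of $W$ with no inner vertex in $B$. Thus $\overline W$ is a subgraph of $T$ without apices. The \term{pieces} of $W$ are the components of $\overline W\cap G_0$. If $W$ lies in a window, a piece is \term{big} if it occupies at least $n$ places.

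\begin{lem}\label{lem:exist}
Let $Q\subseteq U$ be a window. Let $\Gamma$ be the union of at least $w/2$ rows and at least $w/2$ columns of a rectangle inside its square. Then every component $W$ of the part of $Q$ over $\Gamma$ has a big piece.
\end{lem}
\begin{proof}
Suppose not. Inside each disc, draw a new cycle with a vertex $z^*$ for every vertex $z$ of the cuff, and a center adjacent to this cycle. Join $z$ to $z^*$, contract each piece of $W$, and delete the rest of $G_0$. In the resulting graph $H$, every non-isolated vertex is within distance two of one of at most $h$ centers. By Theorem~\ref{th:eppstein}, $H$ has a tree-decomposition of width bounded in terms of $h$.

In its bags, replace each piece by its vertices, replace each $z^*$ by $V_z\cap V(W)$, and drop the centers. Every edge of $\overline W$ lies in a piece or in some $V_z$. For each vertex $v$ of $\overline W$, the piece containing $v$, if there is one, and the $z^*$ with $v\in V_z$ form a connected set in $H$. So we have a tree-decomposition of $\overline W$. For each component $L$ of $W-B$, the neighbors of $L$ in $W$ form a clique of $\overline W$, and we attach a leaf containing $L$ and these neighbors. This gives a tree-decomposition of $W$. The number of places occupied by a bag is bounded in terms of $h$ and $n$, so it is less than $w/2$.

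Root this decomposition. Choose a lowest node such that some lift of a row of $\Gamma$ occurs only in bags at or below it. Its bag misses a row and a column of $\Gamma$. Follow the lift to that column, then a lift of the column to that row, and then lift the row. The last two lifts avoid the bag. So the new lift of a row occurs only at or below one child, a contradiction.
\end{proof}

\subsection{Pockets}

We want to continue a big piece into the next window without leaving the surface. A vortex can prevent this, but only by cutting off a smaller part of $G$ in which we can start again.

A \term{pocket} is a set $A\subseteq U$ that contains a track and satisfies
\[
\partial A\subseteq Z\cup Y\cup S .
\]
Here $|S|\le f$, and $Y$ is disjoint from $A$ and is either empty or a piece of a window contained in $U$. The set $U$ is a pocket. Fix a pocket $A$ of minimum size, together with $Y$ and $S$.

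\begin{lem}\label{lem:continue}
Let $Q\subseteq A$ be a window and $C$ a big piece of $Q$. Let $O$ be the square of $Q$ without its first or last row or column. Then $C$ contains a big piece of some connected subgraph of $Q$ that lies over $O$.
\end{lem}
\begin{proof}
\emph{Step 1: cutting along $C$.} Call the components of $G_0-C$ \emph{regions}. Suppose that a region $R$ meets a cuff in $j$ maximal intervals and does not contain all its vertices. Each interval is followed by an edge of the cuff leading to $C$. Subdivide these edges, join the new vertices to a vertex inside the disc, and contract $R$ and $C$. This draws $K_{3,j}$ on the surface, so $j\le2h+2$ by Euler's formula.

Let $S_R$ be the union of the sets $V_z$, where $z$ is an end of such an interval on any cuff. Then $|S_R|\le f$. With $z$ ranging over the cuff vertices in $R$, put
\[
E_R=\Big(R\cup\bigcup_{z}V_z\Big)\setminus S_R .
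\]
A vertex of a vortex lies in $V_z$ for an interval of indices $z$. If the vertex is in $E_R$, this interval is contained in $R$. Hence $E_R\cap G_0\subseteq R$, and the sets $E_R$ are pairwise disjoint and nonadjacent in $T$. Moreover, an edge of $T$ that leaves $E_R$ ends in an apex, or ends in $S_R$, or is an edge of $G_0$ ending in $C$. The last case is impossible for an edge of $\overline Q$, since $C$ is a piece of $Q$. Therefore
\begin{equation}\label{eq:sep}
\text{every path in $Q$ from $E_R$ to $C$ meets $S_R$.}
\end{equation}

Let $D_R$ consist of $E_R$ and the components of $G[U]-B$ that have a neighbor in $E_R$. The neighbors of such a component form a clique of $T$. So the sets $D_R$ are pairwise disjoint, and every neighbor of $D_R\cap U$ lies in $D_R\cup Z\cup C\cup S_R$.

\emph{Step 2: most regions are small.} Call $R$ \emph{exceptional} if $D_R$ meets $Y\cup S$. As $Y$ is connected in $G_0$ and disjoint from $C$, at most $f+1$ regions are exceptional.

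Let $R$ be any other region, and put $A'=D_R\cap A$. Then $\partial A'\subseteq Z\cup C\cup S_R$. The set $A'$ is smaller than $A$, because it misses $C$. By minimality it contains no track.

Let $v\in E_R\cap Q$, and suppose that a track through $v$ avoids $Z\cup S_R$. The track also avoids $C$, since its segment from $v$ to $C$ would be a path in $Q$, contrary to~\eqref{eq:sep}. So the track lies in $A'$, which is impossible. By (T), the vertices of $Q$ in $E_R\cup S_R$ occupy at most $(2h+f)^2$ positions in each copy of $\boxplus$. Hence they occupy fewer than $n$ places.

\emph{Step 3: avoiding the exceptional regions.} Let $S^*$ be the union of the sets $S_R$ for exceptional $R$, so that $|S^*|\le f(f+1)$. Call a row or column of the square \emph{free} if no vertex of $S^*\cap Q$ lies over it. Since $n>|S^*|^2$, some vertex of $C$ lies over a free line. Let $W_1$ be the component of this vertex in the part of $Q$ over the free lines. By~\eqref{eq:sep}, $W_1$ avoids $E_R\cup S_R$ for every exceptional $R$.

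Let $\Gamma$ be the union of the rows and columns of $O$ that lie on free lines. The union of the free lines is connected, so $W_1$ contains a component $W$ of the part of $Q$ over $\Gamma$. By Lemma~\ref{lem:exist}, $W$ has a big piece $K$. If $K$ were disjoint from $C$, it would lie in one region $R\subseteq E_R\cup S_R$. This region cannot be exceptional, and Step 2 excludes the others. So $K$ meets $C$. As $K$ is connected in $\overline Q\cap G_0$, it lies in $C$.
\end{proof}

\subsection*{Proof of the Surface Theorem}

Call a number $i$ \emph{forbidden} if $i$ or $N+1-i$ is a coordinate of the position of a vertex in $\partial A$. At most $4(2h+f)+8w$ numbers are forbidden. Since $N$ is large, there are intervals $I$ and $J$, each of $w$ numbers that are not forbidden, with $\max I<\min J$ and $\max J<N/2$. Let $I'$ and $J'$ be their images under $i\mapsto N+1-i$.

A \emph{ring square} is a $w\times w$ square of $\boxplus$ with one projection equal to $I$ or $I'$ and the other contained in $[\min I,\max I']$. The ring squares form a cycle under unit shifts. A \emph{spoke} of a domino is the sequence of unit shifts that starts at a ring square next to the glued side, crosses that side, and ends at the first ring square of the other copy. Its projection along the glued side is required to be $J$ or $J'$. Spokes through different sides of $\boxplus$ use disjoint sets of positions.

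A window over a ring square or a square of a spoke avoids $\partial A$. So it is contained in $A$ as soon as it meets $A$. Consider all big pieces of such windows in $A$. Lemma~\ref{lem:continue} shows that each of them meets another one over each neighboring square of the ring or spoke.

There is at least one over a ring square. Indeed, the track in $A$ is crossed by a track whose constant coordinate is in $I$. This second track lies in $A$ and passes over a ring square, and Lemma~\ref{lem:exist} applies to the window there.

Call the components of the union of the pieces over ring squares \emph{hubs}, and those of the union of the pieces over spokes \emph{links}. They are subgraphs of $G_0$. A hub has a constant plan and contains a big piece over every ring square. So it meets a link for every gluing of its plan. All pieces of a link belong to one gluing, say of the types $a$ and $b$. The link meets hubs with owner $a$ and hubs with owner $b$, and no others.

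Grow the hubs along the links until they cover them, keeping the hubs disjoint and connected. Merge any two hubs that have the same owner and are joined by an edge of a link. Contract each resulting set, label it with its owner, and keep only the edges of links. Adjacent labels are compatible. Every link is connected and contains both of its owners, so every demand is met. We have found a realization of $\sigma$ that is a minor of $G_0$. Its Euler genus is at most $h$. \qed

\section{From Turing Machines to Local Systems}\label{se:system}

We construct the system of Theorem~\ref{th:simulation}. Put $\ell=341g$, $D=2^{26}g$ and $\rho=10D^3$. Let $q$ be a power of two with $q^2>4D^3+D^2+D$, and write $[q]=\{0,\dots,q-1\}$.

\subsection*{Wedges}
We need $\ell$ disjoint copies of the computation of $\TM$ in one quadrant. They run in thin wedges of different slopes.

\begin{lem}\label{lem:wedge}
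For $1\le m\le\ell$ there are sets $\Omega_m\subseteq\mathbb N^2$ of cells, containing the origin and labeled from a finite alphabet, such that:
\begin{enumerate}[(a)]
\item $\Omega_m$ is finite iff $\TM$ halts. The sets $\Omega_m+(3m,0)$ are pairwise disjoint.
\item Every cell other than the origin has a western or a southern neighbor in $\Omega_m$. These are its \term{inputs}. If it has both, its south-western neighbor is in $\Omega_m$.
\item The label of a cell determines $m$ and \term{announces} which of its four neighbors are in $\Omega_m$. The label of either input determines which inputs the cell has. The labels of all its inputs determine its own label.
\end{enumerate}
The alphabet, the functions in (c), and the label of the origin, called the $m$-th \term{seed}, can be computed from $\TM$.

(See Appendix~\ref{ap:wedge} for the proof.)
\end{lem}

\subsection*{Decorations}
The \term{cone} is the graph obtained by gluing three quadrants of the square grid cyclically along their boundary rays. Its tip has degree three, and elsewhere it looks like $\Z^2$. Its $4$-cycles are its unit squares. A \term{decoration} marks some vertices as \term{poles}, including every vertex of degree three, and assigns further data subject to the following rules.

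\begin{enumerate}[(R1)]
\item Every vertex has a \term{parity} $0$, $1$ or $2$. All neighbors of a vertex of parity $0$ or $2$ have parity $1$. A vertex of parity $1$ has two opposite neighbors of parity $0$ and two of parity $2$.
\item A vertex may carry a \term{pad label} from the grid $\Pi=\{0,\dots,3\ell\}\times\{0,1\}$. Exactly the poles carry $(0,0)$. A vertex with label $p$ has exactly one neighbor with label $p'$, for each neighbor $p'$ of $p$ in $\Pi$. A vertex with label $(3m,1)$, where $m\ge1$, carries the $m$-th seed as a wedge label.
\item A vertex other than a pole may carry a \term{wedge label} from Lemma~\ref{lem:wedge}, with a naming of its edges as north, east, south and west in cyclic order. Every announced neighbor carries a wedge label, has the parallel naming, and announces the opposite direction. If inputs are announced, their labels determine exactly these inputs and this label, as in Lemma~\ref{lem:wedge}(c).
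\end{enumerate}

The remaining rules are Robinson's~\cite{Robinson}, with addresses added. Every edge has a direction, a \term{kind} (inner or outer), a \term{flag} on one of its two sides, and a \term{tag} $(a,d)$, where $a\in[q]^2$ and $d$ is a unit vector of $\Z^2$. These rules apply at all vertices except poles.

\begin{enumerate}
\item[(R4)] The vertex is a \term{cross}, with four outgoing edges, or an \term{arm}, with exactly one. Vertices of parity $2$ are crosses.
\item[(R5)] A cross has an \term{address} $a\in[q]^2$, and one of its four squares is its \term{home}. Its two edges on the home are inner and the other two are outer. Each of the four is flagged on the side of its line where the home lies. Their tags are the four pairs $(a,d)$.
\item[(R6)] At an arm, the outgoing edge has the same kind, flagged side and tag as the opposite edge. The two remaining \term{lateral} edges have the same kind and flagged side. If they are inner, the outgoing edge points away from that side. If one has the tag $(a,d)$ with $a+d\in[q]^2$, the other has the tag $(a+d,-d)$.
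\end{enumerate}

A \term{beam} is a maximal straight directed path starting at a cross. Away from poles, its kind, flagged side and tag are constant.

\subsection*{The system $\sigma$}
Fix $4^{2\rho+1}$ colors. A \term{view} is a ball of radius $\rho$ in the cone, with pairwise distinct colors on its vertices and with a decoration that obeys the rules at its center. Pointers to edges or squares outside the ball are omitted. We identify the vertices of a view with their colors, so there are finitely many views and we can list them.

The types of $\sigma$ are the views. A view has the color of its center and demands the colors of the neighbors of its center. Two views are compatible if they demand each other's colors and agree on the balls of radius $\rho-1$ around both centers.

\subsection*{Proof of Theorem~\ref{th:simulation}(i)}
Suppose that $\TM$ halts. Let $K$ be large, and divide each face of a cube into a grid of side $2^Kq$. The poles are the points whose two coordinates are multiples of $2^K$. They include the corners of the cube. The parity of a point is its number of odd coordinates.

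At each pole choose a quadrant, and place in it the pad $\Pi$ and the sets $\Omega_m+(3m,1)$. These sets are finite, so different poles do not interfere when $K$ is large. This satisfies (R1)--(R3). Robinson's pattern on each face satisfies (R4)--(R6), as we check in Appendix~\ref{ap:cube}.

Color the vertices greedily so that vertices within distance $2\rho$ have different colors. Every ball of radius $\rho$ is now a view, and the cube is an exact planar realization. \qed

\section{Realizations of Bounded Genus}\label{se:euler}

We prove Theorem~\ref{th:simulation}(ii). Suppose that $\TM$ does not halt, and let $G$ be a realization of $\sigma$ of Euler genus at most $g$. We may assume that $G$ is connected and cellularly embedded. Each vertex is decorated as the center of its view.

A path of length $\rho-1$ from the center of a view can be followed in $G$, one demand at a time, and its colors are distinct. So $G$ has at least $\rho$ vertices.

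\subsection*{Counting defects}
Let $P$ be the number of poles and $X$ the total excess. Let $\Phi$ be the sum of $|F|-4$ over all faces $F$. By (R1), $G$ is bipartite, and its minimum degree is at least three. So every face has length $4$ or at least $6$. Euler's formula gives $\sum_v(\deg v-4)+\Phi\le4g$. Only poles can have three demands, and therefore
\begin{equation}\label{eq:euler}
X+\Phi\le P+4g .
\end{equation}

Call a vertex \term{good} if it is not a pole, neither it nor a neighbor has positive excess, and all faces at it have length $4$. Otherwise it is \term{bad}. There are at most $P+6X+3\Phi$ bad vertices. Let $\Delta$ be the sum of $\deg v+1$ over the bad vertices $v$. Then
\begin{equation}\label{eq:delta}
\Delta\le5(P+6X+3\Phi)+X\le36P+124g .
\end{equation}

Let $v$ be good, and let $v,u,x,u'$ be a face at $v$. Since $v$ and $u$ have no excess, the colors of $u$ and $u'$ differ, and so do those of $x$ and $v$. The four colors thus form a $4$-cycle in the view of $v$, that is, a unit square. So the four faces at $v$ correspond to the four squares at the center of its view. In particular, going straight and turning at $v$ mean the same in the embedding and in the view.

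\begin{lem}\label{lem:nopoles}
$G$ has no poles. Hence $\Delta\le124g$.
\end{lem}
\begin{proof}
Call a vertex that carries a seed a \emph{root}. We first show that there are at most $\Delta$ roots.

Let $z$ carry the $m$-th seed. We map the cells of the infinite set $\Omega_m$ to $G$, row by row and from left to right, and stop after the first cell whose image is bad. The origin goes to $z$. The \emph{parent} of any other cell is its western input if it has one, and its southern input otherwise. The cell goes to the eastern, respectively northern, neighbor of the image of its parent.

By induction, each image has the label of its cell and is the appropriate neighbor of the images of all its inputs. Indeed, if a cell has two inputs, then its south-western neighbor has a good image. The north-eastern face at that image shows that the two inputs lead to the same vertex. The label is then forced by (R3).

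A good vertex determines the edge to the image of its parent, because its label announces its inputs. A seed announces none. So from a good image we can retrace the parents, and recover both the root and the cell. The same is true of a bad image together with the edge by which it was reached. As $G$ is finite, the process therefore stops for every root. Different roots stop with different pairs of a bad vertex and an incoming edge, where a bad root counts as having no incoming edge. There are at most $\Delta$ such pairs.

Now suppose that $P\ge1$. Let $n_p$ be the number of vertices with pad label $p$. By (R2), every $n_p$ is positive. Let $p$ and $p'$ be adjacent in $\Pi$. Every vertex labeled $p$ has a neighbor labeled $p'$. A vertex labeled $p'$ has just one demand that a vertex labeled $p$ can meet. Hence $n_p-n_{p'}$ is at most the total excess on these demands. Summing along two edge-disjoint paths from $(0,0)$ to $(3m,1)$ gives
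\[
2P\le2n_{(3m,1)}+X .
\]
Let $n^*\ge1$ be the least of the numbers $n_{(3m,1)}$ for $1\le m\le\ell$. By~\eqref{eq:euler}, $P\le2n^*+4g$. There are at least $\ell n^*$ roots, so~\eqref{eq:delta} yields
\[
\ell n^*\le\Delta\le72n^*+268g\le340gn^* .
\]
This contradicts $\ell=341g$.
\end{proof}

\subsection*{Charts}
An \term{$r$-hook} is a walk with good inner vertices that consists of two straight parts at a right angle. Each part has length at most $r$ and may be empty. A vertex is \term{$r$-clean} if no $r$-hook starting at it ends at a bad vertex. The reverse of a hook is a hook, and at most $3r^2$ hooks begin with a given edge. So for $r\ge1$,
\begin{equation}\label{eq:volume}
\text{at most $3\Delta r^2$ vertices are not $r$-clean.}
\end{equation}

Let $v$ be $r$-clean. Send $(x,0)$ to the vertex $x$ steps from $v$ along a straight line. Send $(x,y)$ to the vertex $y$ steps from there along the crossing line, with the positive direction always on the same side. For $|x|,|y|\le r$ these vertices are good, so all faces at them are quadrilaterals. Induction on $|y|$ shows that horizontal neighbors have adjacent images.

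We call this map from $[-r,r]^2$ to $G$ the \term{chart} at $v$. It need not be injective, but it is a local isomorphism, and it is unique up to the eight symmetries of the square. Pulling back the decoration gives a square without poles that obeys the rules at its inner points. Distances in charts are measured in the maximum norm. The image of a point $p$ is $(r-|p|)$-clean, and its chart is the corresponding part of the chart at $v$.

In a decorated square, let $\Lambda_0$ be the set of points of parity $2$. The \term{successor} of a cross in $\Lambda_k$ is the point $2^k$ diagonal steps away in the direction of its home. Let $\Lambda_{k+1}$ be the set of these successors. Membership in $\Lambda_k$ depends only on the decoration within distance $2^k$, so it does not depend on the chart.

\begin{lem}\label{lem:hierarchy}
Consider a decorated square without poles. At distance at least $8\cdot2^k$ from its boundary, $\Lambda_k$ coincides with a coset of $2^{k+1}\Z^2$ and consists of crosses whose beams have length $2^k$.

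(See Appendix~\ref{ap:hierarchy} for the proof.)
\end{lem}

Put $r_k=2^{k+5}$. Let $C_k$ be the set of $r_k$-clean vertices $v$ such that the center of the chart at $v$ is in $\Lambda_k$. An element of $C_k$ is \term{safe} if it is $3r_k$-clean. In the chart at a safe element, the four nearest points of $\Lambda_k$ map to $C_k$, and the successor of the center maps to $C_{k+1}$.

\begin{lem}\label{lem:safe}
At most $D$ elements of $C_k$ are not safe. If $C_k\neq\emptyset$, then $G$ has at least $4^k/8$ vertices.
\end{lem}
\begin{proof}
Fix a chart at each $v\in C_k$. For $p\in[0,2^k)^2$ let $u(v,p)$ be the image of $p$ in this chart. By Lemma~\ref{lem:hierarchy}, the chart at $u(v,p)$ has just one point of $\Lambda_k$ at distance less than $2^k$ from its center. So $u(v,p)$ determines $v$, and it determines $p$ up to symmetry. Every vertex thus arises from at most eight pairs, which gives the second claim.

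If $v$ is not safe, then $u(v,p)$ is not $4r_k$-clean. By~\eqref{eq:volume} and Lemma~\ref{lem:nopoles}, the number of such $v$ is at most $8\cdot3\Delta(4r_k)^2/4^k<D$.
\end{proof}

The bound $D$ does not depend on $k$. The addresses now exclude a whole range of sizes for $C_k$.

\begin{lem}\label{lem:gap}
Either $|C_k|\le D^3$ or $|C_k|\ge q^2-D^2$.
\end{lem}
\begin{proof}
Let $c(a)$ count the elements of $C_k$ with address $a$, and let $e(a)$ count those among them that are not safe. Suppose that $a$ and $a+d$ are in $[q]^2$. At a safe element with address $a$, the beam tagged $(a,d)$ meets a beam of another point of $\Lambda_k$ head-on. By (R6) that beam is tagged $(a+d,-d)$, and we can follow it back. Hence
\[
c(a)\le c(a+d)+e(a).
\]

Call a row or column of $[q]^2$ \emph{quiet} if $e$ vanishes on it. All but at most $D$ rows and $D$ columns are quiet. The function $c$ is constant on each quiet line, so it has a single value $c_0$ on their union. This union omits at most $D^2$ addresses. If $c_0\ge1$, then $|C_k|\ge q^2-D^2$. If $c_0=0$, then walking along a row to a quiet column shows that $c\le D$ everywhere, and so $|C_k|\le D^3$.
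\end{proof}

\subsection*{Proof of Theorem~\ref{th:simulation}(ii)}
We show by induction that $|C_k|>D^3$ for all $k$.

By~\eqref{eq:volume}, all but at most $D$ vertices are $3r_0$-clean. Each $3r_0$-clean vertex is within distance one, in its chart, of an element of $C_0$. Each element of $C_0$ serves at most nine vertices in this way. So $9|C_0|\ge\rho-D>9D^3$.

Suppose that $|C_k|>D^3$. Then $|C_k|\ge q^2-D^2$ by Lemma~\ref{lem:gap}. Every safe element has its successor in $C_{k+1}$, and each element of $C_{k+1}$ is the successor of at most four. Therefore
\[
|C_{k+1}|\ge(q^2-D^2-D)/4>D^3 .
\]

By Lemma~\ref{lem:safe}, $G$ has at least $4^k/8$ vertices for every $k$. This contradicts its finiteness. \qed

\section{Logics between Modal Logic and $\MS$}\label{se:logics}

We use the grid theorem~\cite{RS5}: every planar graph is a minor of all graphs of sufficiently large tree-width. Inclusions between logics are understood as effective translations that keep the vocabulary.

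\begin{theorem}\label{th:class}
Let $\K$ be a minor-closed class other than the class of all graphs. Let $\mathcal L$ be a logic that contains global modal logic and is contained in $\MS$. Finite satisfiability of $\mathcal L$ on $\K$ is decidable iff $\K$ has bounded tree-width.
\end{theorem}
\begin{proof}
The class $\K$ has finitely many excluded minors~\cite{RS20}, so membership of the Gaifman graph in $\K$ is expressible in $\MS$. If the tree-width is bounded, decidability follows from~\cite{Courcelle}. Otherwise $\K$ contains all planar graphs and excludes some $K_t$. Theorem~\ref{th:main} then reduces the halting problem to our problem.
\end{proof}

For $C^2$, its fragments and the guarded fragment, the class of all graphs is decidable~\cite{PH,Graedel}. For each of these logics that contains global modal logic, the classification of minor-closed classes is thus complete: the decidable ones are those of bounded tree-width and the class of all graphs.

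\begin{theorem}\label{th:ctl}
Let $\K$ be any class of graphs that has unbounded tree-width and excludes some minor. Finite satisfiability of CTL on $\K$ is undecidable. The same holds for PDL and for the modal $\mu$-calculus.
\end{theorem}
\begin{proof}
Choose $t$ such that no member of $\K$ has a $K_t$ minor, and compute $\sigma'$ from $\TM$ as in Section~\ref{se:overview}. Let $\psi$ say that some letter holds now, and that the following is true at all reachable points: at most one letter holds, and $a\to\mathsf E(a\,\mathsf U\,\chi_{a,c})$ whenever the type $a$ of $\sigma'$ demands $c$. All three logics express $\psi$.

If $\TM$ halts, then $\sigma'$ has a planar realization. By the grid theorem it is a minor of some $G\in\K$. Use each edge of $G$ in both directions, add loops, and label each branch set of the minor with its type. Then $\psi$ holds at every labeled point.

Conversely, suppose that $\psi$ holds at a point of a finite structure with Gaifman graph in $\K$. Keep only the labeled points reachable from it. Contract each maximal connected set of points with the same letter, and delete the edges between incompatible types. The result is a realization of $\sigma'$ without a $K_t$ minor. So $\TM$ halts.
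\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:wedge}}\label{ap:wedge}

We may assume that $\TM$ is deterministic, has one tape that is infinite to the right, and starts and halts with its head on cell $0$. Write its configuration after $j$ steps as a word $w_j$ of length $j+3$, with the state attached to the scanned letter. For $i\le j+1$, letter $i$ of $w_{j+1}$ is a function of letters $i-1,i,i+1$ of $w_j$, where a missing letter is a special mark. The last two letters of $w_{j+1}$ are blank.

Let $s_m=2^{\ell+1-m}$. Row $y$ of $\Omega_m$ holds the word $w_j$, where $j=\lfloor y/s_m\rfloor$, in the columns $j,\dots,2j+2$. The set ends with the first row that holds a halting configuration. For $m<m'$ we have
\[
3m+2\lfloor y/s_m\rfloor+2<3m'+\lfloor y/s_{m'}\rfloor ,
\]
which gives (a). Consecutive rows overlap, and both ends of the rows move only to the right, which gives (b).

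The label of the cell $(x,y)$ records:
\begin{itemize}
\item $m$, the residue of $y$ modulo $s_m$, and whether $y=0$;
\item the distances to the two ends of the row, truncated at $3$;
\item the letter of the cell and the two letters to its left;
\item whether the row holds a halting configuration.
\end{itemize}

The western and eastern neighbors exist iff the corresponding distances are positive. The southern neighbor is missing iff $y=0$, or $s_m$ divides $y$ and the cell is one of the last two in its row. The northern neighbor is missing iff the row is halting, or $s_m$ divides $y+1$ and the cell is the first in its row. So a label announces the neighbors, and the label of either input tells whether the other input exists.

It remains to compute a label from the inputs. Either input gives the first item. The letter is copied from the southern input, or computed from its three letters when $s_m$ divides $y$. Without a southern input the letter is blank. The distance to the right end comes from the southern input if there is one, and from the western input otherwise. The remaining data come from the western input. In the first cell of a row they are known directly, since a halting head is on cell $0$. \qed

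\subsection{The decoration of the cube}\label{ap:cube}

Use coordinates $0\le x,y\le2^Kq$ on a face, and let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. The crosses are the points with $\nu(x)=\nu(y)=k<K$. Such a cross has four beams of length $2^k$. Its home points to the nearest point whose two valuations are exactly $k+1$. Its address is $(\lfloor x/2^{k+1}\rfloor,\lfloor y/2^{k+1}\rfloor)$ modulo $q$. Its beam in direction $d$ gets the tag $(a,d)$, where $a$ is the address, and the kind and flag prescribed by (R5).

The edges not yet covered form the segments between consecutive poles. Give each segment a constant direction, kind, flagged side and tag. If one of its ends has both valuations exactly $K$, direct it away from that end. The other choices are arbitrary.

Consider a point that is neither a pole nor a cross, say with $k=\nu(x)<\nu(y)$ and $k<K$. The vertical beams of two crosses end there, and a longer beam or a segment passes through horizontally. So the point is an arm. Both lateral edges are flagged toward the one of $x\pm2^k$ whose valuation is exactly $k+1$. Both are inner if $\nu(y)=k+1$, and both are outer otherwise. In the inner case, the horizontal edges are directed away from the point on the flagged side whose two valuations are $k+1$. The two addresses are consecutive modulo $q$. This verifies (R6) inside a face.

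On an edge of the cube the two crosses lie in different faces. Their lateral edges are outer. Their flags agree, because $\nu(x)=\nu(2^Kq-x)$ when $\nu(x)\le K$. Both tags point out of $[q]^2$, because the number of crosses of level $k$ in a row is a multiple of $q$. So (R6) holds there as well. \qed

\subsection{Proof of Lemma~\ref{lem:hierarchy}}\label{ap:hierarchy}

The argument is Robinson's. By (R1), $\Lambda_0$ is a coset of $2\Z^2$. Its points are crosses by (R4), and their beams meet after one step.

Assume the claim up to level $k$. The beams of two neighboring points of $\Lambda_k$ meet at the midpoint, as the lateral edges of an arm. By (R5) and (R6), the homes of the two crosses are mirror images. So $\Lambda_k$ splits into $2\times2$ groups whose homes face the center of the group. The centers form $\Lambda_{k+1}$, a coset of $2^{k+2}\Z^2$.

Let $c\in\Lambda_{k+1}$. For each $j\le k$, the coset $\Lambda_j$ is $c+(2^j,2^j)+2^{j+1}\Z^2$. Let $0<x<2^{k+1}$ have valuation $j$. Then $c+(x,0)$ is the midpoint of two vertical neighbors in $\Lambda_j$. It is therefore an arm, and its two horizontal edges point the same way. Hence all edges from $c$ to $c+(2^{k+1},0)$ point the same way. At $x=2^k$ the lateral edges are inner and flagged toward $c$, so these edges point away from $c$.

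The same holds in the other three directions, so $c$ is a cross. Its beams meet those of its neighbors in $\Lambda_{k+1}$ after $2^{k+1}$ steps. This step used the lower levels only within distance $8\cdot2^k$ of $c$. A margin of $8\cdot2^{k+1}$ therefore suffices for level $k+1$. \qed

\end{document}
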